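\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\LLL{{\mathcal L}}
\def\FFF{{\mathcal F}}
\def\GGG{{\mathcal G}}
\def\UUU{{\mathcal U}}
\def\aaa{{\mathfrak a}}
\def\Conf{{\operatorname{Conf}}}
\def\sgn{{\operatorname{sgn}}}
\def\PSPACE{{\mathsf{PSPACE}}}
\def\FPSPACE{{\mathsf{FPSPACE}}}
\def\GapP{{\mathsf{GapP}}}
\def\SharpP{{\#\mathsf{P}}}
\def\NP{{\mathsf{NP}}}
\def\PP{{\mathsf{PP}}}

\title[Stable multiplicities for configuration spaces]
{Stable multiplicities for configuration spaces of a closed manifold are PSPACE-complete}
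\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Church, the multiplicities of irreducible $S_n$-representations in the cohomology of the configuration space of $n$ ordered points on a manifold stabilize as $n$ grows. For $\RR^d$ they are given by plethystic formulas. This paper shows that for closed manifolds they can be arbitrarily complicated. In every sufficiently large even dimension there is a single closed, simply connected manifold whose stable multiplicities reproduce, after a polynomial-time change of input, every counting function computable in polynomial space.

For this manifold, deciding whether a given irreducible occurs is $\PSPACE$-complete. The multiplicities have no tableau model unless $\NP=\PSPACE$. Neither they nor the characters have a signed counting formula unless $\PP=\PSPACE$.
\end{abstract}

\maketitle

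\section{Introduction}

The motivating example for the theory of \emph{representation stability} \cite{CEF,CF} is the ordered configuration space
$$
\Conf(n,X):=\{(x_1,\ldots,x_n)\in X^n : x_1,\ldots,x_n \text{ are distinct}\}
$$
of a manifold $X$. Its cohomology, always taken here over $\QQ$, is a representation of the symmetric group $S_n$. Write $\chi^\lambda$ for the irreducible character indexed by a partition $\lambda$.

\vskip.1in
\noindent
{\bf Theorem.} (Church \cite[Theorem 1]{Church})
{\it Let $X$ be a connected oriented manifold of dimension at least $2$ with finite-dimensional cohomology. For each $i\geq 0$ and each partition $\nu$, the number
$$
m_i(\nu;X):=\left\langle\, \chi^{(n-|\nu|,\nu)}\,,\,H^i(\Conf(n,X))\,\right\rangle_{S_n}
$$
is independent of $n$ for $n$ large. If $\dim X\geq 3$, then $n>2i+2|\nu|$ suffices.}
\vskip.1in

One would like to know these \emph{stable multiplicities}. For $X=\RR^d$, the cohomology has a plethystic description, due to Lehrer and Solomon \cite{LS} and Sundaram and Welker \cite{SW}. Hersh and Reiner \cite{HR} used it to find the exact onset of stability. They also gave a tableau model for the generators summed over all degrees, and asked for one in each degree \cite[Question 11.1]{HR}. Farb \cite{Farb} asked for a formula for $m_i(\nu;\RR^2)$; see \cite{Chen,Geisler} for a generating function and data. For a general closed manifold there are complexes that compute the cohomology \cite{Getzler,Knudsen,Petersen,Totaro}, and these give formulas for Euler characteristics. No analogue of the Lehrer--Solomon formula for the individual cohomology groups is known.

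Our main result explains this. Let $\FPSPACE$ be the class of functions $f:\{0,1\}^*\to\NN$ whose values have polynomially many bits and can be computed in polynomial space. Degrees and partitions are always written in unary.

\begin{thm}\label{main-thm}
For every sufficiently large even $d$ there is a closed, simply connected, smooth $d$-manifold $M$ with the following property. For every $f$ in $\FPSPACE$ there is a polynomial-time algorithm $w\mapsto (i,\nu)$ such that
$$
m_i(\nu;M)=f(w)\qquad\text{for all } w.
$$
\end{thm}

Three points about the statement deserve emphasis.
\begin{itemize}
\item The manifold is fixed. It depends on neither $f$ nor $w$, and the whole input is carried by the degree and the Young diagram.
\item The equality is exact. For example, every Kronecker coefficient and every plethysm coefficient is a stable multiplicity for $M$, of polynomial size.
\item The difficulty lies in the stable range, where Church's theorem applies.
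\end{itemize}

No larger class of functions could appear in Theorem~\ref{main-thm}.

\begin{thm}\label{complete-thm}
For the manifold $M$ of Theorem~\ref{main-thm}, the function $(i,\nu)\mapsto m_i(\nu;M)$ lies in $\FPSPACE$. Deciding whether $m_i(\nu;M)>0$ is $\PSPACE$-complete.
\end{thm}

A tableau model, or any rule that counts efficiently recognizable objects, places a function in the class $\SharpP$; see Pak \cite{Pak}. A rule that counts such objects with signs places it in $\GapP$. The second requirement is very weak. It is met by Kronecker and plethysm coefficients \cite{FI,PR}, and by $m_i(\nu;\RR^d)$.

\begin{cor}\label{no-formula-cor}
Let $M$ be as in Theorem~\ref{main-thm}.
\begin{enumerate}
\item[(a)] If $m_i(\nu;M)$ is in $\SharpP$, then $\NP=\PSPACE$.
\item[(b)] If $m_i(\nu;M)$ is in $\GapP$, then $\PP=\PSPACE$. The same conclusion holds if the character value of $H^i(\Conf(n,M))$ at $\sigma\in S_n$ is a $\GapP$ function of $(i,n,\sigma)$.
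\end{enumerate}
\end{cor}

Thus, barring these collapses, the problem of finding an explicit decomposition has a negative answer in the generality of Church's theorem. We do not settle the question of Hersh and Reiner for $\RR^d$ itself; see Section~\ref{Rd-subsection}.

The proof starts from a complex that computes the cohomology of $\Conf(n,M)$. It is an exterior algebra on copies of a free Lie algebra, one copy for each cell of $M$. We use the following device twice: when a weight is close to extremal, most exterior generators are forced to be present or forced to be absent. In Section~\ref{fock-section} this turns a weight space into the set of configurations of a machine, and a $GL$-equivariant operator $T$ into one step of the machine. In Section~\ref{main-proof-section} it cuts the whole complex down to two terms. The cells of $M$ are attached, in Section~\ref{manifold-section}, so that the cokernel of this two-term complex is that of $1-T$. Its dimension is the number of cycles of the machine.

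The use of extremal weights goes back to Manivel \cite{Manivel}. It was used to prove $\NP$-hardness for Kronecker coefficients by Ikenmeyer, Mulmuley and Walter \cite{IMW}, and for plethysm coefficients by Fischer and Ikenmeyer \cite{FI}. Ikenmeyer and Panova \cite{IP} showed that the stable Kronecker coefficients already include all Kronecker coefficients. These results concern $\GapP$ functions, and do not exclude a counting rule. Ikenmeyer, Pak and Panova \cite{IPP} did exclude one for squares of characters of $S_n$, unless the polynomial hierarchy collapses. In topology, hardness results are known for rational homotopy groups \cite{Anick}, Betti numbers of varieties \cite{Sch} and clique complexes \cite{CK}, in each case with the space as part of the input. Encoding a computation in one fixed local operator is an idea from Hamiltonian complexity \cite{GI}.

\tableofcontents

\section{Review}

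\subsection{Complexity classes}
A function is in $\SharpP$ if it counts the strings of polynomial length that pass a polynomial-time test. It is in $\GapP$ if it is a difference of two such functions. The class $\GapP$ is closed under products, and under sums indexed by strings of polynomial length \cite{FFK}. The set where a $\SharpP$ function is positive lies in $\NP$, and the set where a $\GapP$ function is positive lies in $\PP$. One has $\NP\subseteq\PP\subseteq\PSPACE$, and both inclusions are expected to be strict.

\subsection{Free Lie algebras}\label{lie-subsection}
Let $E$ be a vector space with a basis of \emph{letters}, and let $\LLL(E)$ be the free Lie algebra on $E$; see \cite{Reutenauer}. We will split the letters into \emph{sorts}. The \emph{content} $\gamma$ of a word records how many letters of each sort it has. We write contents additively, and let $\LLL_\gamma$ be the part of $\LLL(E)$ of content $\gamma$.

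Suppose that $h$ is the only letter of its sort and does not occur in $\gamma$. Then
\begin{equation}\label{word-iso}
z_1z_2\cdots z_k\longmapsto [z_1,[z_2,\ldots,[z_k,h]\ldots]]
\end{equation}
identifies the span of the associative words of content $\gamma$ with $\LLL_{\gamma+h}$.

The multilinear associative polynomials in $x,u,v$ form a space of dimension six. Fix a basis $\ell_1,\ldots,\ell_6$ of it beginning with
\begin{equation}\label{patterns}
\ell_1=[x,[u,v]],\qquad \ell_2=[u,[x,v]],\qquad \ell_3=[u,v]\,x .
\end{equation}
This is possible because $\ell_1,\ell_2$ form a basis of the multilinear Lie polynomials and $\ell_3$ is not a Lie polynomial.

\subsection{Energy}
Consider the exterior algebra of a vector space with a chosen basis. Call the basis vectors \emph{orbitals}. A \emph{monomial} is a wedge product of distinct orbitals, which we call its \emph{particles}. Write $\iota_o$ for contraction with the dual basis vector of an orbital $o$.

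Suppose that each orbital $o$ has a real \emph{energy} $e(o)$, and that finitely many energies are negative. The energy of a monomial is the sum over its particles. It is minimized by the \emph{ground state}, the product of all orbitals of negative energy. The energy of a monomial minus this minimum is its \emph{excess}. Thus
\begin{equation}\label{excess}
\text{excess}=\sum_{\substack{o\text{ present}\\ e(o)>0}}e(o)+\sum_{\substack{o\text{ absent}\\ e(o)<0}}|e(o)| .
\end{equation}

\subsection{Cohomology of configuration spaces}
A simply connected finite complex has a \emph{minimal Lie model} $(\aaa,\partial)$; see \cite[\S 24]{FHT}. This is a free graded Lie algebra with a differential of degree $-1$ that has no linear part. Its generators, which we call \emph{cells}, form a basis of the reduced homology. A cell $c$ of dimension $k$ has degree $\|c\|=k-1$ in $\aaa$. Conversely, every such Lie algebra with finitely many generators, all of positive degree, is the model of a simply connected finite complex whose dimension is the largest dimension of a cell.

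Let $M$ be a closed, simply connected manifold of even dimension $d$, with cohomology only in even degrees. Adjoin to the cells of its model a cell $c_0$ with $\|c_0\|=-1$, and set
$$
C(E):=\bigwedge\Big(\bigoplus_c\, c\otimes\LLL(E)\Big).
$$
The orbitals are the $c\otimes \mathsf w$, where $\mathsf w$ runs through a basis of weight vectors of $\LLL(E)$. A monomial with $n$ letters in all, whose particles have cells $c_1,\ldots,c_k$, is given the \emph{degree}
\begin{equation}\label{degree}
n(d-1)-\|c_1\|-\cdots-\|c_k\| .
\end{equation}
For each Lie monomial $\Pi(c_1,\ldots,c_m)$ occurring in $\partial c$, consider the operator
\begin{equation}\label{merge}
\sum_{\mathsf w_1,\ldots,\mathsf w_m}\big(c\otimes\Pi(\mathsf w_1,\ldots,\mathsf w_m)\big)\wedge\,
\iota_{c_m\otimes \mathsf w_m}\cdots\iota_{c_1\otimes \mathsf w_1}.
\end{equation}
We call it a \emph{merge}, since it replaces $m\geq2$ particles by one. Let $D$ be the sum of these merges, each multiplied by its coefficient in $\partial c$ and by a conventional sign depending only on $m$, together with the merges that replace $c_0\otimes \mathsf w$ and $c\otimes \mathsf w'$ by $c\otimes[\mathsf w,\mathsf w']$. The operator $D$ commutes with $GL(E)$ and lowers degree by one.

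\begin{prop}\label{model-prop}
The operator $D$ is a differential. For a partition $\lambda$ of $n$ with at most $\dim E$ parts, the irreducible $GL(E)$-module of highest weight $\lambda$ occurs in $H_i(C(E),D)$ with multiplicity
$\langle\chi^{\lambda^t},H^i(\Conf(n,M))\rangle_{S_n}$.
\end{prop}

\begin{proof}
Let $A$ be a commutative model for the cochains of $M$. By Petersen \cite[\S 8]{Petersen} (see also \cite{Getzler,Knudsen}), the Chevalley--Eilenberg homology of the differential graded Lie algebra $A\otimes\LLL(E)$ is
$$
\bigoplus_n \big(H^*_c(\Conf(n,M))\otimes\sgn\big)\otimes_{S_n}E^{\otimes n}.
$$
A chain with $k$ factors, $n$ letters and total degree $j$ in $A$ contributes to $H_c^{\,j+n-k}$. Replace $A$ by its minimal $C_\infty$-model $H^*(M)$, whose operations on reduced cohomology are dual to $\partial$. This replaces $A\otimes\LLL(E)$, naturally in $E$, by an equivalent $L_\infty$-algebra \cite{Berglund,CG}. Its Chevalley--Eilenberg complex is $(C(E),D)$, with $c_0$ standing for the unit, and $j-k$ is the sum of the $\|c\|$. Since $d$ is even, $S_n$ preserves the orientation of $\Conf(n,M)$. Poincar\'e duality then gives \eqref{degree}, and Schur--Weyl duality gives the multiplicities.
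\end{proof}

\section{Counting the cycles of a machine}

We need a form of Turing machine adapted to exterior algebras.

\begin{defn}
A \emph{machine} has a finite set of \emph{species}, divided into \emph{classes}: the head class, the tape class, and one link class for each element of a finite alphabet $\Sigma$. Write $[\phi]$ for the class of $\phi$. The \emph{symbols} are the species $\phi$ together with an \emph{inert} copy $\bar\phi$ of each, in the same class. The machine also has a finite set of \emph{rules}
$$
\rho:\quad(\phi_1,\phi_2,\phi_3)\longrightarrow(\phi'_1,\phi'_2,\phi'_3).
$$
In each rule the six species are distinct, $\phi_2$ and $\phi_2'$ lie in the same link class, and each of $\{\phi_1,\phi_3\}$ and $\{\phi_1',\phi_3'\}$ consists of a head species and a tape species.

An \emph{input} is a word $\sigma_1\cdots\sigma_L$ in $\Sigma$. Its \emph{positions} are the \emph{squares} $0,\ldots,L$ and the \emph{links} $1,\ldots,L$, where link $j$ lies between squares $j-1$ and $j$. A \emph{configuration} puts a symbol of class $\sigma_j$ on link $j$, a head symbol on one square, and tape symbols on the other squares. A \emph{step} applies a rule to square $j-1$, link $j$ and square $j$, for some $j$. We require that at most one step be possible from each configuration. A \emph{cycle} is a periodic orbit of the resulting partial map.
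\end{defn}

\begin{prop}\label{machine-prop}
There is a machine with the following property. For every $f$ in $\FPSPACE$ one can compute from $w$, in polynomial time, an input of length $L\geq5$ on which the machine has exactly $f(w)$ cycles.
\end{prop}

\begin{proof}
Fix a deterministic universal one-tape Turing machine $\UUU$ with an extra read-only track of bits. Write a program for $f$, the word $w$, and many blanks between two end symbols. This gives a word $\hat w$, of length $m\geq4$ polynomial in $|w|$, for which we can arrange the following. We have $f(w)\leq 2^m$. If $\UUU$ starts on $\hat w$ with an integer $0\leq z<2^m$ on the read-only track, then it stays on these $m$ squares, halts in fewer than $2^m$ steps, and accepts if and only if $z<f(w)$. The time bound holds once $m$ is a large multiple of the space needed to compute $f(w)$. Record the state of $\UUU$ in the square that it scans. A step of $\UUU$ then updates each square as a function of that square and its two neighbors, and leaves a halted computation unchanged.

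Our input is $\hat w$ followed by a new letter $\dashv$, so $L=m+1$. Let $\vdash$ be the left end symbol, which is on link $1$ only. We first describe a finite automaton that moves one square at each step, reads the link it crosses, and rewrites the square it leaves. Each square has a work track, a bit of $z$, a bit of a counter, and a scratch track. Each state has a direction, which is reversed exactly when $\vdash$ is crossed leftward or $\dashv$ is crossed rightward. A \emph{round} is a trip from square $0$ to square $L$ and back. There are two kinds.
\begin{itemize}
\item An \emph{ordinary} round performs one step of $\UUU$ on the work track of squares $1,\ldots,m$, and adds $1$ to the counter on these squares. (On the way out it copies the data of each square to the scratch track of the next. On the way back it does the updates.) If the counter does not overflow, the next round is ordinary. If it overflows and the work track shows an accepting state, the next round is a reset. Otherwise the automaton stops.
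\item A \emph{reset} round keeps the bits of $z$ on squares $1,\ldots,m$ and overwrites everything else. It puts $\UUU$ in its initial state on $\hat w$, sets the counter to zero, and blanks the rest. The next round is ordinary.
\end{itemize}
Each round begins in one of two fixed states. By also storing the parity of the number of steps taken in the round, we ensure that the state changes at every step.

Now form the machine. Head species are pairs (state, square contents). Tape species are pairs (square contents, side), and link species are pairs (letter, side), where a side is $\mathrm l$ or $\mathrm r$. Suppose that the automaton, in state $s$ on contents $b$, moves right across $\sigma$ onto contents $b'$, writes $b''$ and enters state $s'$. This gives the rule
$$
\big((s,b),\ (\sigma,\mathrm r),\ (b',\mathrm r)\big)\longrightarrow\big((b'',\mathrm l),\ (\sigma,\mathrm l),\ (s',b')\big).
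$$
Moves to the left give the mirror images. The six species in a rule are distinct, and at most one step is ever possible.

A cycle consists of complete rounds. Since the counter eventually overflows, one of them is a reset. At the end of a reset every position has been rewritten, so the configuration is determined by $z$. From that configuration the machine performs $2^m$ ordinary rounds. It then returns to the same configuration after a reset if $z<f(w)$, and stops otherwise. As $z$ never changes, there are exactly $f(w)$ cycles.
\end{proof}

We fix this machine for the rest of the paper.

\section{The machine inside an exterior algebra}\label{fock-section}

Fix an input $\sigma_1\cdots\sigma_L$ with $L\geq5$. Take a sort $U$ with ordered letters $u_0,\ldots,u_L$, a sort $V$ with ordered letters $v_L,\ldots,v_0$, and for each class $\kappa$ a sort with the single letter $x_\kappa$. We also write $U,V$ for the spaces that these letters span. Introduce a label $p_\phi$ for each species, and set
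$$
\FFF:=\bigwedge\Big(\bigoplus_\phi\, p_\phi\otimes\LLL_{x_{[\phi]}+U+V}\Big).
$$
As orbitals take
$$
\phi(u,v):=p_\phi\otimes\ell_1(x_{[\phi]},u,v),\qquad
\bar\phi(u,v):=p_\phi\otimes\ell_2(x_{[\phi]},u,v),
$$
for letters $u$ in $U$ and $v$ in $V$. Let $\varepsilon_\phi(u,v)$ and $\iota_\phi(u,v)$ denote multiplication and contraction by $\phi(u,v)$. For a rule $\rho$, define
\begin{equation}\label{T-def}
T_\rho:=\sum
\varepsilon_{\phi_1'}(u^1,v^2)\,\iota_{\phi_1}(u^1,v^1)\ \,
\varepsilon_{\phi_2'}(u^3,v^1)\,\iota_{\phi_2}(u^2,v^2)\ \,
\varepsilon_{\phi_3'}(u^2,v^3)\,\iota_{\phi_3}(u^3,v^3),
\end{equation}
summed over all letters $u^1,u^2,u^3$ in $U$ and $v^1,v^2,v^3$ in $V$. Put $T:=\sum_\rho T_\rho$. This operator preserves weights, including the number of occurrences of each $x_\kappa$.

\begin{prop}\label{fock-prop}
There is a weight $\mu$, computable from the input in polynomial time, with these properties.
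\begin{enumerate}
\item[(a)] The weight space $\FFF_\mu$ is nonzero and consists of highest weight vectors for $GL(U)\times GL(V)$.
\item[(b)] The cokernel of $1-T$ on $\FFF_\mu$ has dimension equal to the number of cycles.
\item[(c)] Suppose that a monomial of $\FFF$ has weight $\mu$ minus the weights of at most two orbitals. Then for each species $\phi$ it has a particle $\phi(u,v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\tau_\kappa=0$ for the head and tape classes, and let $\tau_\sigma$ for $\sigma\in\Sigma$ run through the integers $|\Sigma|,\ldots,2|\Sigma|-1$. Let $s_j=\tau_{\sigma_1}+\cdots+\tau_{\sigma_j}$, so $s_0=0$. In this proof, give an orbital of class $\kappa$ on $(u_j,v_k)$ the energy $s_j-s_k-\tau_\kappa$. The energy of a monomial then depends only on its weight.

A sum of two or more $\tau_\sigma$ exceeds every $\tau_\kappa$. So the orbitals of energy zero are those of the head and tape classes on $(u_j,v_j)$, and those of class $\sigma_j$ on $(u_j,v_{j-1})$. Identify these pairs with square $j$ and link $j$. They are the edges of the path
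$$
u_0,\ v_0,\ u_1,\ v_1,\ \ldots,\ u_L,\ v_L .
$$
To a configuration attach the product of its $2L+1$ orbitals, from left to right, with the ground state. These monomials have a common weight $\mu$, and excess zero.

Conversely, a monomial of weight $\mu$ has excess zero. By \eqref{excess} it consists of the ground state and some orbitals of energy zero. Since a path is a tree, the multiplicities of the $u_j$ and $v_j$ force exactly one such orbital on each edge. The multiplicities of the $x_\kappa$ force exactly one to be in the head class. So the configurations form a basis of $\FFF_\mu$. The raising operators of $GL(U)\times GL(V)$ lower the energy, and hence kill $\FFF_\mu$. This proves (a).

For (b), suppose that a term of \eqref{T-def} does not kill a configuration. The result has weight $\mu$, so it is a configuration up to sign. The species removed differ from the species inserted. Hence none of the six orbitals belongs to the ground state, and all six have energy zero. Say that the removed orbitals lie on square $k$, link $j$ and square $k'$. Then $\phi_1'$ is inserted on $(u_k,v_{j-1})$ and $\phi_3'$ on $(u_j,v_{k'})$, which forces $k=j-1$ and $k'=j$. Each of the three factors $\varepsilon\iota$ therefore replaces the symbol in one position, and introduces no sign. Thus $T$ sends a configuration to its successor, or to zero if there is none.

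A high power of $T$ maps $\FFF_\mu$ into the span of the periodic configurations, which $T$ permutes. So the kernel of $1-T$ has one basis vector for each cycle, and the cokernel has the same dimension.

For (c), every orbital has energy at least $-s_L-\max\tau_\kappa\geq-2s_L$. So the monomial has excess at most $4s_L$. If it had no particle $\phi(u,v)$, then by \eqref{excess} its excess would be at least $\sum_{j<k}(s_k-s_j)\geq Ls_L>4s_L$.
\end{proof}

\section{Construction of the manifold}\label{manifold-section}

We now write down a Lie model whose differential carries out the operations in \eqref{T-def} one at a time. Nothing in this section depends on the input. The sorts are $U$, $V$, the $x_\kappa$, and two more sorts $h$ and $y$ with one letter each.

\subsection{Registers and gadgets}
Introduce \emph{carriers}, each with a sort: $g_0$ of sort $y$, a carrier $g_\kappa$ of sort $x_\kappa$ for each class, $g^U_1,g^U_2,g^U_3$ of sort $U$, and $g^V_1,g^V_2,g^V_3$ of sort $V$. They will hold the letters of particles that have been removed from $\FFF$.

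A \emph{register} $r$ is a label together with a set $\GGG_r$ of carriers. A \emph{gadget} $G$ consists of a species $\phi$, a triple of carriers $(g_{[\phi]},g^U_\alpha,g^V_\beta)$, a \emph{base} register $r$, and six \emph{side} registers $r(1),\ldots,r(6)$, where
$$
\GGG_{r(k)}=\GGG_r\sqcup\{g_{[\phi]},g^U_\alpha,g^V_\beta\}.
$$
Start with a register $r_0$ having $\GGG_{r_0}=\{g_0\}$. For each rule $\rho$, put $r_{\rho,0}:=r_0$, and take new registers $r_{\rho,1},\ldots,r_{\rho,6}$ and six gadgets, as follows.
\begin{itemize}
\item For $k=1,2,3$, the \emph{removing} gadget $G_{\rho,k}$ has species $\phi_k$, indices $(\alpha,\beta)=(k,k)$, base $r_{\rho,k-1}$, and first side register $r_{\rho,k}$.
\item For $k=1,2,3$, the \emph{inserting} gadget $G_{\rho,3+k}$ has species $\phi'_k$, base $r_{\rho,3+k}$, and third side register $r_{\rho,2+k}$. Its indices $(\alpha,\beta)$ are $(1,2)$, $(3,1)$, $(2,3)$, respectively, as in \eqref{T-def}.
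\end{itemize}
All other side registers are new. The classes of $\phi_1,\phi_2,\phi_3$ are distinct, and those of $\phi_1',\phi_2',\phi_3'$ are a rearrangement of them. So the sets $\GGG_r$ are well defined, have at most ten elements, and satisfy $\GGG_{r_{\rho,6}}=\{g_0\}$.

\subsection{The cells}
Number the species and carriers together by $j=1,\ldots,J$. Put
$$
B:=100^{J+2},\qquad B_j:=B+100^j,\qquad e_r:=24B-\sum_{g\in\GGG_r}B_g .
$$
The table lists the cells, with a content $\gamma(c)$ and an integer $e(c)$ for each. There are three cells for each species $\phi$, one for each carrier $g$, one for each register $r$, three for each gadget $G$, and one more. In the rows for $G$, the symbols $\phi$ and $r$ are its species and base. A product $c_1\cdots c_kq$ means $[c_1,[\ldots,[c_k,q]\ldots]]$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}\hline
c&\gamma(c)&e(c)&\partial c\\ \hline\hline
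a_\phi&x_{[\phi]}&-B_\phi&0\\
b_\phi&U+V&B_\phi+1&0\\
p_\phi&x_{[\phi]}+U+V&0&[a_\phi,b_\phi]\\
g&\text{sort of }g&B_g&0\\ \hline
q_r&h&e_r&0\\
q'_G&h+x_{[\phi]}&e_r-B_\phi-1&a_\phi q_r\\
q''_G&h+U+V&e_r+B_\phi&b_\phi q_r\\
t_G&h+x_{[\phi]}+U+V&e_r-1&p_\phi q_r+a_\phi q''_G+b_\phi q'_G+\sum_{k=1}^6\hat\ell_k\,q_{r(k)}\\
t_0&h+y&24B-1&g_0\big(q_{r_0}-\sum_\rho\eta_\rho\, q_{r_{\rho,6}}\big)\\ \hline
\end{array}
$$
Here $\hat\ell_k$ is obtained from $\ell_k$ by multiplying each word by its sign as a permutation of $x,u,v$, and then substituting the three carriers of $G$. These signs cancel the ones that come from reordering the contractions in \eqref{merge}. The signs $\eta_\rho=\pm1$ will be fixed in \eqref{chain}. The cells in the last five rows, those whose content includes $h$, are the \emph{control cells}.

One reads off from the table that $|e(c)|\leq26B$, that $e(c)>0$ for control cells, and that $e(c)$ plus the number of letters in $\gamma(c)$ is odd. Moreover, whenever $c_1,\ldots,c_m$ form a monomial of $\partial c$,
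\begin{equation}\label{homogeneous}
\gamma(c)=\gamma(c_1)+\cdots+\gamma(c_m),\qquad e(c)=e(c_1)+\cdots+e(c_m)-1 .
\end{equation}

\subsection{Dimensions}
Given a large even $d$, choose an odd integer $N$ with $|d-\frac{19}{2}N|\leq10$. From now on, $O(1)$ denotes a quantity bounded independently of $d$ and of the input. Number the sorts by $s=1,2,\ldots$ and put
$$
\delta_s:=N+100B\cdot5^s .
$$
Extend $\delta$ additively to contents, and define
$$
\|c\|:=\delta(\gamma(c))-e(c).
$$
Every $\delta_s$ is odd, so every $\|c\|$ is odd. It is positive for large $d$. By \eqref{homogeneous}, $\partial$ has degree $-1$. To see that $\partial^2=0$, only $t_G$ needs checking. As the generators are odd,
$$
\partial(p_\phi q_r)=a_\phi b_\phi q_r+b_\phi a_\phi q_r,\quad
\partial(a_\phi q''_G)=-a_\phi b_\phi q_r,\quad
\partial(b_\phi q'_G)=-b_\phi a_\phi q_r .
$$
So the table defines a minimal Lie model.

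\begin{lem}\label{manifold-lem}
For large even $d$ there is a closed, simply connected, smooth $d$-manifold $M$ whose minimal Lie model has the following cells:
\begin{itemize}
\item the cells $c$ of the table, with the differential given there;
\item for each of these, a \emph{dual} cell of degree $d-2-\|c\|$;
\item a \emph{top} cell $\omega$ of degree $d-1$.
\end{itemize}
In particular, $M$ has cohomology only in even degrees.
\end{lem}

\begin{proof}
Realize the table by a simply connected finite simplicial complex $X$. Its dimension is $4N+O(1)$, which is less than $d/2-2$ for large $d$. Embed $X$ in $\RR^{d+1}$, and let $M$ be the boundary of a smooth regular neighborhood. By general position the map $M\to X$ is $(d-\dim X)$-connected, so $M$ is simply connected. Poincar\'e--Lefschetz duality gives $H_j(M)\cong H_j(X)\oplus H^{d-j}(X)$, which accounts for the cells. The induced map of minimal Lie models is an isomorphism on generators of dimension at most $\dim X$. It therefore identifies the subalgebra on those generators with the model of $X$.
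\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{main-proof-section}

Here again is the statement.

\vskip.1in
\noindent
{\bf Theorem~\ref{main-thm}.}
{\it For every sufficiently large even $d$ there is a closed, simply connected, smooth $d$-manifold $M$ with the following property. For every $f$ in $\FPSPACE$ there is a polynomial-time algorithm $w\mapsto(i,\nu)$ such that $m_i(\nu;M)=f(w)$ for all $w$.}
\vskip.1in

Take $M$ from Lemma~\ref{manifold-lem}. By Proposition~\ref{machine-prop}, it suffices to compute, from an input of length $L\geq5$, a pair $(i,\nu)$ such that $m_i(\nu;M)$ is the number of cycles on that input.

\subsection{The choice of weight and degree}
Let $E$ be spanned by the letters of Section~\ref{fock-section}, the letters $h$ and $y$, and a further sort $Z$ with any positive number of letters. Put $\delta_Z:=\lfloor\frac{37}{4}N\rfloor$. Order the letters by increasing $\delta$, keeping the orders already chosen within $U$ and $V$. The letters of $Z$ come last. Give an orbital $c\otimes\mathsf w$ of $C(E)$, with $\mathsf w$ of content $\gamma$, the energy
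$$
\delta(\gamma)-\|c\| .
$$
By \eqref{degree}, among monomials of a fixed weight, the excess and the degree differ by a constant.

Call an orbital \emph{active} if $c$ is a cell of the table and $\gamma=\gamma(c)$. Its energy is then $e(c)$. The active orbitals of energy zero are those of $\FFF$. The active orbitals of negative energy are the $a_\phi\otimes x_{[\phi]}$, which we denote simply by $a_\phi$.

\begin{lem}\label{gap-lem}
For large $d$, every inactive orbital has energy of absolute value greater than $24B$. The orbitals of negative energy have at most nine letters. Those among them that involve $Z$ are exactly the $\omega\otimes z$ with $z$ a letter of $Z$.
\end{lem}

\begin{proof}
Suppose first that $\gamma$ does not involve $Z$. Let $c$ be a cell of the table. If $\gamma\neq\gamma(c)$ have the same number of letters, which is at most four, then uniqueness of expansions in base $5$ gives $|\delta(\gamma)-\delta(\gamma(c))|\geq100B$. The energy then has absolute value at least $74B$. If the numbers of letters differ, it has absolute value at least $N-O(1)$. For a dual or top cell, $\|c\|$ is within $O(1)$ of an odd multiple of $N/2$, and is at most $\frac{19}{2}N+O(1)$. So the energy has absolute value at least $N/2-O(1)$. For $c_0$ the energy exceeds $N$. In every case, ten or more letters give positive energy.

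Now suppose that $\gamma$ involves $Z$. The orbitals $\omega\otimes z$ have energy $-N/4+O(1)$. Every other cell has degree at most $\frac{17}{2}N+O(1)$, and every other such content has $\delta(\gamma)\geq\delta_Z+N$. So all other energies are at least $\frac34N-O(1)$.
\end{proof}

Let $\Omega$ be the ground state of $C(E)$, and let $\mu$ be as in Proposition~\ref{fock-prop}. Consider the nonzero subspace
$$
Y_0:=(t_0\otimes[y,h])\wedge\FFF_\mu\wedge\Omega .
$$
Its monomials have a common weight $\lambda$, a common degree $i$, and excess $24B-1$.

\begin{lem}\label{hw-lem}
The vectors of $Y_0$ are highest weight vectors for $GL(E)$, so $\lambda$ is a partition. Write $\lambda^t=(n-|\nu|,\nu)$. Then $i$ and $\nu$ do not depend on $\dim Z$, and can be computed from the input in polynomial time.
\end{lem}

\begin{proof}
A raising operator that changes the sort of a letter lowers the energy by at least $100B$. This is more than the excess, so the operator kills $Y_0$. The ground state $\Omega$ is a product of top exterior powers of spaces $c\otimes\LLL_\gamma$, and so is killed by raising operators within a sort. These also kill $\FFF_\mu$, by Proposition~\ref{fock-prop}(a).

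By Lemma~\ref{gap-lem}, $\lambda$ ends with $\dim Z$ parts equal to $1$. One more letter in $Z$ adds one particle $\omega\otimes z$ to $\Omega$. This lengthens the first column of $\lambda$ and leaves the degree \eqref{degree} unchanged. Taking $\dim Z=1$, we can find $\lambda$ and $i$ by listing the Lyndon words of length at most nine in $O(L)$ letters.
\end{proof}

\subsection{Reduction to two terms}

\begin{lem}\label{list-lem}
There is no monomial of weight $\lambda$ and degree $i-1$. The monomials of weight $\lambda$ and degree $i$ or $i+1$ are the products, having weight $\lambda$, of the inactive part of $\Omega$, a monomial of $\FFF$, and one of the following sets of active particles. Here $G$ is a gadget with base $r$ and species $\phi$, and ``$\GGG_r$'' means one particle of each carrier in $\GGG_r$.
\begin{itemize}
\item In degree $i+1$:
\begin{enumerate}
\item[(R)] a particle of $q_r$ for some register $r$, with $\GGG_r$ and all the $a$'s;
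\item[(X)] a particle of $q'_G$, with $\GGG_r$, one particle of $b_\phi$, and all the $a$'s.
\end{enumerate}
\item In degree $i$:
\begin{enumerate}
\item[(A)] a particle of $q'_G$, with $\GGG_r$ and all the $a$'s except $a_\phi$;
\item[(B)] a particle of $t_G$, with $\GGG_r$ and all the $a$'s;
\item[(C)] a particle of $t_0$, with all the $a$'s.
\end{enumerate}
\end{itemize}
\end{lem}

\begin{proof}
A monomial of weight $\lambda$ in one of these three degrees has excess $24B-2$, $24B-1$ or $24B$. By Lemma~\ref{gap-lem} and \eqref{excess}, its inactive part is that of $\Omega$. Its active particles therefore contain the letter $h$ exactly once, so exactly one of them belongs to a control cell $q$. Write
$$
e(q)=24B-\sum_j\theta_jB_j-\zeta ,
$$
as in the table. Here $\zeta\in\{0,1\}$ and $\sum_j|\theta_j|\leq11$.

For a carrier $g$, let $n_g$ be the number of its active particles. For a species $\phi$, let $n_\phi$ be the number of active particles of $b_\phi$, plus $1$ if $a_\phi$ is absent. Let $n_b$ be the total number of active particles of all the $b_\phi$. By \eqref{excess}, the excess is
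\begin{equation}\label{digits}
24B+\sum_j(n_j-\theta_j)B_j+n_b-\zeta .
\end{equation}
Since $e(q)>0$ and $B_j>B$, formula \eqref{excess} also gives $n_b\leq\sum_jn_j\leq24$. So the integers $z_j=n_j-\theta_j$ satisfy
$$
\sum_j|z_j|\leq35,\qquad \Big|\sum_jz_j(B+100^j)\Big|\leq26 .
$$
The size of $B$ forces $\sum_j z_j=0$. Then $\sum_jz_j100^j$ is a multiple of $100$, hence zero, and so all $z_j$ vanish.

Thus $n_j=\theta_j$ for all $j$. This excludes $q=q''_G$, for which $\theta_\phi=-1$. For $q=q'_G$ one has $\theta_\phi=1$, which gives (X) and (A). The other control cells give (R), (B) and (C). The degrees are read off from \eqref{digits}.
\end{proof}

Hence the $\lambda$-weight space of $H_i(C(E),D)$ is the cokernel of $D$ from degree $i+1$ to degree $i$. Only merges of active particles into an active particle contribute to this map. Indeed, the source and the target have the same inactive part, and a merge cannot put back a particle that it removes, because its output has more letters than each input.

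We now write the map out. Order each monomial with the particles listed in Lemma~\ref{list-lem} first, in a fixed order, then the monomial of $\FFF$, then the inactive part. Let $W_r$ be the tensor product of one copy of $U$ or $V$ for each carrier of that sort in $\GGG_r$. A chain of degree $i+1$ and weight $\lambda$ consists of vectors
$$
\psi_r\in W_r\otimes\FFF\quad\text{of type (R)},\qquad
\xi_G\in W_r\otimes U\otimes V\otimes\FFF\quad\text{of type (X)},
$$
each in the weight space that gives total weight $\lambda$. In particular, $\psi_{r_0}$ and the $\psi_{r_{\rho,6}}$ range over $\FFF_\mu$. Define
\begin{align*}
\varepsilon_\phi&:U\otimes V\otimes\FFF\to\FFF,& u\otimes v\otimes\psi&\mapsto\varepsilon_\phi(u,v)\psi,\\
\iota_\phi&:\FFF\to U\otimes V\otimes\FFF,& \psi&\mapsto\textstyle\sum_{u,v}u\otimes v\otimes\iota_\phi(u,v)\psi,
\end{align*}
and define $\bar\iota_\phi$ in the same way using the orbitals $\bar\phi(u,v)$. These maps act trivially on any factor $W_r$. For a gadget $G$, identify $W_{r(k)}$ with $W_r\otimes U\otimes V$ by means of its carriers $g^U_\alpha,g^V_\beta$. By \eqref{word-iso}, the space of type (B) for $G$ splits into six components, one for each $\ell_k$.

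\begin{lem}\label{equations-lem}
The components of $D$ belonging to a gadget $G$, with base $r$ and species $\phi$, are
\begin{align}
&\pm\psi_r\pm\varepsilon_\phi\xi_G,\tag{A}\\
&\pm\psi_{r(1)}\pm\iota_\phi\psi_r,\tag{B1}\\
&\pm\psi_{r(2)}\pm\bar\iota_\phi\psi_r,\tag{B2}\\
&\pm\psi_{r(3)}\pm\xi_G,\tag{B3}\\
&\pm\psi_{r(k)}\qquad(k=4,5,6).\tag{B4--6}
\end{align}
The remaining component, with values in $Y_0\cong\FFF_\mu$, is
\begin{equation}
\pm\Big(\psi_{r_0}-\sum_\rho\eta_\rho\psi_{r_{\rho,6}}\Big).\tag{C}
\end{equation}
The signs $\pm$ depend on neither the input nor the choice of the $\eta_\rho$.
\end{lem}

\begin{proof}
Go through the last column of the table. The term $a_\phi q_r$ of $\partial q'_G$ gives $\psi_r$ in (A). The term $[a_\phi,b_\phi]$ of $\partial p_\phi$ acts only on type (X). It produces the particle $p_\phi\otimes[x_{[\phi]},[u,v]]=\phi(u,v)$, and gives $\varepsilon_\phi\xi_G$ in (A). The terms $b_\phi q_r$ and $a_\phi q''_G$ contribute nothing, since $q''_G$ does not occur in Lemma~\ref{list-lem}.

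In $\partial t_G$, the term $p_\phi q_r$ absorbs a particle $\phi(u,v)$ or $\bar\phi(u,v)$, producing the word $\ell_1$ or $\ell_2$. The term $b_\phi q'_G$ produces $[[u,v],[x_{[\phi]},h]]$, which is the word $\ell_3$. The term $\hat\ell_kq_{r(k)}$ produces the word $\ell_k$. This gives (B1)--(B6), and $\partial t_0$ gives (C). Apart from the signs inside $\varepsilon_\phi$, $\iota_\phi$ and $\bar\iota_\phi$, all signs come from moving past the fixed list of particles in front of $\FFF$.
\end{proof}

\subsection{The cokernel}
Write $D=(D',D_0)$, where $D'$ consists of the components belonging to gadgets and $D_0$ is the component (C).

We claim that both $\psi_{r_0}$ and the value of $D'$ can be prescribed arbitrarily. For each rule $\rho$, treat the gadgets $G_{\rho,1},\ldots,G_{\rho,6}$ in order.
\begin{itemize}
\item For a removing gadget, $\psi_r$ has already been chosen. The register $r$ holds the letters of at most two orbitals of $\FFF$. By Proposition~\ref{fock-prop}(c), every monomial of type (A) for this gadget has a particle $\phi(u,v)$. So $\varepsilon_\phi$ maps onto that space, and we can solve (A) for $\xi_G$. Then (B1)--(B6) determine the six side registers.
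\item For an inserting gadget, $\psi_{r(3)}$ has already been chosen. Then (B3) determines $\xi_G$, next (A) determines $\psi_r$, and the remaining equations determine the other five side registers.
\end{itemize}
No variable solved for at one gadget occurs in the equations of an earlier gadget, or in those of another rule. This proves the claim. In particular, $D'$ is surjective, and so is the projection of $\ker D'$ to $\psi_{r_0}\in\FFF_\mu$.

On $\ker D'$, the equations give
$$
\psi_{r_{\rho,k}}=\pm\iota_{\phi_k}\psi_{r_{\rho,k-1}},\qquad
\psi_{r_{\rho,3+k}}=\pm\varepsilon_{\phi'_k}\psi_{r_{\rho,2+k}}\qquad(k=1,2,3).
$$
The three removals store their letters in $g^U_k$ and $g^V_k$. The three insertions use these letters in the pattern $(1,2),(3,1),(2,3)$. Operators for distinct species anticommute, so comparison with \eqref{T-def} gives
\begin{equation}\label{chain}
\psi_{r_{\rho,6}}=\eta_\rho\,T_\rho\,\psi_{r_0}
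\end{equation}
for a sign that does not depend on the input. We take this sign as the $\eta_\rho$ of the table. Then $D_0=\pm(1-T)\psi_{r_0}$ on $\ker D'$.

Since $D'$ is surjective, $Y_0$ maps onto the cokernel of $D$, with kernel $D_0(\ker D')$. Therefore
$$
H_i(C(E),D)_\lambda\;\cong\;Y_0/D_0(\ker D')\;\cong\;\FFF_\mu/(1-T)\FFF_\mu .
$$
By Lemma~\ref{hw-lem}, this weight space consists of highest weight vectors. Its dimension is therefore the multiplicity of the irreducible of highest weight $\lambda$. By Propositions~\ref{model-prop} and~\ref{fock-prop}(b),
$$
\left\langle\,\chi^{(n-|\nu|,\nu)}\,,\,H^i(\Conf(n,M))\,\right\rangle_{S_n}=\text{the number of cycles}.
$$
This holds for every value of $\dim Z$, with the same $i$ and $\nu$, and $n$ grows with $\dim Z$. So the left side is $m_i(\nu;M)$, and the theorem is proved.\qed

\section{Proof of Theorem~\ref{complete-thm} and Corollary~\ref{no-formula-cor}}

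\begin{proof}[Proof of Theorem~\ref{complete-thm}]
Given $(i,\nu)$, put $n=2i+2|\nu|+1$ and $\lambda=(n-|\nu|,\nu)^t$, and take $\dim E=n$. By Church's theorem, Proposition~\ref{model-prop} and the Weyl character formula,
\begin{equation}\label{weyl}
m_i(\nu;M)=\sum_{\pi\in S_n}\sgn(\pi)\,\dim H_i(C(E),D)_{(\lambda_j-j+\pi(j))_{j=1}^n}.
\end{equation}
Each weight space of $C(E)$ is spanned by products of elements $c\otimes\mathsf w$ with $\mathsf w$ an iterated bracket of letters. Expand these products, and their images under $D$, in products of elements $c\otimes(\text{associative word})$. The resulting matrices have rows and columns indexed by strings of polynomial length. Since the model of $M$ is fixed and finite, their entries have polynomially many bits and can be computed in polynomial space.

Each dimension in \eqref{weyl} is an alternating sum of three ranks of such matrices. The rank of a rational matrix can be computed in space polylogarithmic in the length of its description \cite{Borodin,BGH}, and here this is polynomial in $n$. So $m_i(\nu;M)$ lies in $\FPSPACE$, and its positivity can be decided in $\PSPACE$. For hardness, apply Theorem~\ref{main-thm} to the indicator function of any language in $\PSPACE$.
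\end{proof}

\begin{proof}[Proof of Corollary~\ref{no-formula-cor}]
If $m_i(\nu;M)$ is in $\SharpP$ or in $\GapP$, then the $\PSPACE$-complete problem of Theorem~\ref{complete-thm} lies in $\NP$ or in $\PP$, respectively. Now suppose that the character $\chi$ of $H^i(\Conf(n,M))$ is in $\GapP$. The irreducible characters of $S_n$ are in $\GapP$ by the Murnaghan--Nakayama rule. Hence so is
$$
n!\cdot m_i(\nu;M)=\sum_{\sigma\in S_n}\chi^{(n-|\nu|,\nu)}(\sigma)\,\chi(\sigma),\qquad n=2i+2|\nu|+1,
$$
and the same problem again lies in $\PP$.
\end{proof}

\section{Further questions and remarks}

\subsection{Euclidean space}\label{Rd-subsection}
By \cite{SW}, the group $H^{j(d-1)}(\Conf(n,\RR^d))$ is Schur--Weyl dual to the $n$-letter part of the symmetric power $S^{n-j}\LLL(E)$ when $d$ is odd. When $d$ is even, its twist by the sign is dual to the $n$-letter part of $\bigwedge^{n-j}\LLL(E)$. The weight multiplicities count multisets or sets of Lyndon words, so the analogue of \eqref{weyl} places $m_i(\nu;\RR^d)$ in $\GapP$.

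Consequently $\RR^d$ cannot replace $M$ in Theorem~\ref{main-thm} unless $\PP=\PSPACE$. Our results neither give nor exclude the tableau model asked for in \cite[Question 11.1]{HR}. That question is closely tied to Thrall's problem \cite{Thrall}, for which see the recent work \cite{HJKY}.

\subsection{Euler characteristics}
For the manifold $M$ itself, the alternating sum over $i$ of the multiplicities of $\chi^\lambda$ in $H^i(\Conf(n,M))$ is in $\GapP$, because it can be computed from the monomials of $C(E)$ without using $D$. The hardness comes entirely from the rank of the differential.

\subsection{Which manifolds are universal?}
The dimension required by our construction is enormous, and we have made no attempt to reduce it. The model of $M$ has differentials of length four, so the construction uses more than the cup product. It also needs $d$ even: for odd $d$ the top cell contributes symmetric rather than exterior generators, and there is no ground state.

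\begin{qn}
Does Theorem~\ref{main-thm} hold for some smooth projective variety? For some closed manifold of odd dimension?
\end{qn}

\begin{qn}
For a closed surface $X$ of positive genus, is $m_i(\nu;X)$ in $\GapP$?
\end{qn}

\end{document}
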